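\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,booktabs}
\usepackage[top=2.5cm,bottom=2.5cm,left=2cm,right=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\setenumerate[1]{label=(\roman*),font=\normalfont}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Height}{\mathsf{Height}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tI}{\widetilde{I}}
\newcommand{\tR}{\widetilde{R}}

\title{A short proof for the height of the infection tree}
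\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the tree of transmissions of a stochastic SIR epidemic with one initial case, $n$ susceptible individuals, recovery rate $1$ and contact rate $\lambda_n\sim\lambda/n$, where $\lambda>1$. Kammerer, Kortchemski and S\'enizergues proved that a major outbreak produces a tree of height asymptotic to $\kappa(\lambda)\log n$, for an explicit constant with a phase transition at $\lambda_c\simeq1.8038$. We give a short and self-contained proof of their theorem, which works in continuous time and needs no information on the profile of the tree. The upper bound comes from one nonnegative martingale, and the lower bound from a one-dimensional recursion for a birth--death tree whose birth rate changes once.
\end{abstract}

\tableofcontents

\section{Introduction}

The stochastic SIR (Susceptible-Infectious-Recovered) process is a basic model for an epidemic in a closed population (see \cite{BP19} for background). Its final size and its duration have long been understood \cite{Whi55,Bar75}. Its genealogy is recorded by the \emph{infection tree}, in which the parent of an individual is the one who infected it. The height of this tree, that is, the length of the longest chain of transmissions, was studied in \cite{BBKK} and determined in the supercritical regime by Kammerer, Kortchemski and S\'enizergues \cite{KKS}. Our purpose is to give a simpler proof of their result.

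Let $\T^n$ be the final infection tree of the epidemic that starts from one infectious and $n$ susceptible individuals, with recovery rate $1$ and contact rate $\lambda_n$ (see Section~\ref{ssec:SIR}). The statement involves the following quantities. For $\lambda>1$ and $z\ge0$, set
\begin{equation}\label{eq:f}
\gamma\coloneqq\frac{\lambda}{\lambda-1},\qquad
f_\lambda(z)\coloneqq1+\gamma\,(e^z-1-ze^z)=\frac{\lambda e^z(1-z)-1}{\lambda-1}.
\end{equation}
The function $f_\lambda$ decreases strictly from $1$ to $-\infty$, and we call $z_\lambda$ its zero. Define $m_\lambda\in(0,1)$ and $\mu_\lambda>0$ by
\begin{equation}\label{eq:m}
m_\lambda e^{-m_\lambda}=\lambda e^{-\lambda},\qquad \mu_\lambda\coloneqq-\log m_\lambda .
\end{equation}
Thus $m_\lambda=-W(-\lambda e^{-\lambda})$ and $z_\lambda=1+W(-1/(e\lambda))$, with $W$ the principal branch of the Lambert function. We show in Proposition~\ref{prop:lc} that the equation $m_\lambda=e^{-z_\lambda}$ has exactly one solution $\lambda_c>1$. Its value is about $1.8038$.

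\begin{theorem}[{\cite[Theorem 1.1]{KKS}}]\label{thm:main}
Let $\lambda>1$ and suppose that $n\lambda_n\to\lambda$. Then
\[
\frac{\Height(\T^n)}{\log n}\ \xrightarrow[n\to\infty]{(d)}\ \kappa(\lambda)\,\mathcal B,
\qquad\text{where}\qquad
\kappa(\lambda)=
\begin{cases}
\dfrac{\gamma}{m_\lambda}+\dfrac{f_\lambda(\mu_\lambda)}{\mu_\lambda}&\text{if }\lambda\le\lambda_c,\\[3mm]
\gamma e^{z_\lambda}&\text{if }\lambda\ge\lambda_c,
\end{cases}
\]
and where $\P(\mathcal B=1)=1-1/\lambda$ and $\P(\mathcal B=0)=1/\lambda$.
\end{theorem}

To our knowledge, the only previous proof is that of \cite{KKS}. It views $\T^n$ as a uniform attachment tree with freezing and stops it shortly before the end of the epidemic. The height of the stopped tree is taken from \cite{BBKK}, and its profile is obtained from complex martingales, Fourier inversion and P\'olya urns. The subtrees that grow afterwards are then compared with subcritical Bienaym\'e trees. The uniqueness of $\lambda_c$ rests on fine bounds for $W$.

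Let us explain how all this can be avoided. In continuous time, the tree feels the rest of the population only through the rate $\beta_t$ at which an infectious individual produces new cases. We argue in three steps.
\begin{enumerate}
\item In a major outbreak, $\beta_t$ falls from about $\lambda$ to about $m_\lambda$ near the time $\log n/(\lambda-1)$.
\item The sum of $e^{z\cdot\text{height}}$ over the infectious individuals has mean growth rate $\beta_te^z-1$. If $0<z<\mu_\lambda$, this rate is negative after the fall. A maximal inequality then bounds the height of the \emph{whole} tree by roughly
\[
\Bigl(\gamma e^z+\frac{f_\lambda(z)}{z}\Bigr)\log n .
\]
\item The tree contains a birth--death tree with birth rate almost $\lambda$ before the fall and almost $m_\lambda$ after it. We start from the small probability that a subcritical tree is very high, and we add short supercritical periods in front of it. Each one multiplies this probability by a constant, until it is of order one. If $0<z<z_\lambda$, this produces a height of at least roughly
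\[
\Bigl(\gamma e^z+\frac{f_\lambda(z)}{\mu_\lambda}\Bigr)\log n .
\]
\end{enumerate}
The two bounds meet as $z$ increases to $\min(\mu_\lambda,z_\lambda)$, and the phase transition is the point where this minimum switches from one term to the other. The argument does not recover the local estimate for the profile proved in \cite{KKS}, which is a finer result of independent interest.

The two-phase picture and the expression in (iii) are due to \cite{KKS}, where the Laplace transform of the profile also plays a central role. Our tools are classical. Comparing an epidemic with birth--death processes goes back to Whittle \cite{Whi55}, and a lower comparison process whose rate changes at a deterministic time of order $\log n$ appears in \cite{FPP}. Step (i) is a weak form of known results on the duration of epidemics \cite{Bar75} (see also \cite{LST}), and we prove it with the time change of Watson \cite{Wat80} and Sellke \cite{Sel83}. Steps (ii) and (iii) adapt the exponential martingales and embedded branching processes used by Kingman \cite{Kin75} and Biggins \cite{Big77} for branching random walks, whose theory was applied to heights of trees in \cite{Dev87,Pit94}. These references are given for credit only: every estimate we need is proved below.

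\paragraph{Outline.} Section~\ref{sec:tree} defines the infection tree and couples it with birth--death trees. In Section~\ref{sec:height} we carry out steps (ii) and (iii) and prove Theorem~\ref{thm:main}, taking step (i) for granted. Step (i) is proved in Section~\ref{sec:rate}.

\section{The infection tree is a thinned birth--death tree}\label{sec:tree}

This section introduces the two kinds of trees that we compare. The main symbols are listed in Table~\ref{tab:notation}. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$.

\begin{table}[htbp]
\caption{Main notation.}\label{tab:notation}
\centering
\begin{tabular}{cl}
\toprule
$|v|$, $\Height(\T)$ & distance from $v$ to the root, and its supremum over $v\in\T$\\
$S_t$, $I_t$ & numbers of susceptible and infectious individuals at time $t$\\
$\beta_t$ & $\lambda_nS_t$, the infection rate per infectious individual\\
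$\zeta$ & the time at which the epidemic ends\\
$t_n$ & $\log n/(\lambda-1)$\\
$z_*$ & $\min(\mu_\lambda,z_\lambda)$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Birth--death trees}

Let $b:\R_+\to\R_+$ be a step function with finitely many steps. Start with one individual at time $0$, and let living individuals independently die at rate $1$ and give birth at rate $b(t)$ at time $t$. The family tree of all the individuals ever born is the \emph{birth--death tree with rate $b$}. We recall three standard facts.

\begin{lemma}\label{lem:BD}
Suppose that the rate $b>0$ is constant. Let $Z_t$ be the number of individuals alive at time $t$, and $X_{t,\ell}$ the number of those that are at height $\ell$.
\begin{enumerate}
\item If $b>1$, the tree is finite with probability $1/b$, and otherwise $Z_t\to\infty$ almost surely.
\item If $b<1$, the tree reaches height $h$ with probability at least $(1-b)b^h$, for every integer $h\ge0$.
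\item We have $\E[X_{t,\ell}]=e^{-t}(bt)^\ell/\ell!$.
\end{enumerate}
\end{lemma}

\begin{proof}
The jump chain of $Z$ is a simple random walk started at $1$ and stopped at $0$, which steps up with probability $b/(1+b)$. This gives (i). The number of children of an individual has generating function $s\mapsto1/(1+b(1-s))$, so the probability $q_h$ of reaching height $h$ satisfies $q_0=1$ and $1/q_{h+1}=1+1/(bq_h)$. Hence $1/q_h=1+b^{-1}+\dots+b^{-h}$, which gives (ii). For (iii), the means $x_\ell(t)=\E[X_{t,\ell}]$ solve $x_\ell'=bx_{\ell-1}-x_\ell$, with $x_{-1}=0$ and $x_\ell(0)=\mathbf 1_{\{\ell=0\}}$.
\end{proof}

\subsection{The epidemic and its coupling with birth--death trees}\label{ssec:SIR}

At time $0$ there are $n$ susceptible individuals and one infectious individual, the root. An infectious individual stays so for an exponential time of mean $1$, and is then removed for good. Meanwhile it contacts each other individual at the times of a Poisson process of rate $\lambda_n$. All these periods and processes are independent. A susceptible individual who is contacted becomes infectious at once, and becomes a child of the individual who contacted it. The tree $\T^n$ is the result at the time $\zeta\coloneqq\inf\{t:I_t=0\}$.

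By lack of memory, each individual who is infectious at time $t$ is removed at rate $1$ and acquires a child at rate
\[
\beta_t\coloneqq\lambda_nS_t .
\]
The process $\beta$ is nonincreasing, is constant after time $\zeta$, and starts from $\beta_0=n\lambda_n\to\lambda$.

\begin{lemma}\label{lem:coupling}
Let $B\ge\beta_0$ be a constant and $b:\R_+\to[0,B]$ a step function as above. The epidemic can be coupled with birth--death trees $\underline\T$ and $\overline\T$, with rates $b$ and $B$ respectively, so that $\T^n\subset\overline\T$ always, and $\underline\T\subset\T^n$ on the event $\{\beta_t\ge b(t)\text{ for all }t\ge0\}$. The three trees have the same root.
\end{lemma}

\begin{proof}
Give each non-root vertex of $\overline\T$ an independent mark, uniform on $[0,B]$. Keep the root and scan the births in chronological order. Keep a vertex born at time $t$ if its parent was kept and its mark is at most $\beta_{t-}$, where $\beta_{t-}$ is $\lambda_n$ times the difference between $n$ and the number of non-root vertices kept so far. Each living kept vertex dies at rate $1$ and has kept children at rate $\beta_{t-}$, so the kept vertices form the epidemic and its tree $\T^n$. The same rule with $b(t)$ in place of $\beta_{t-}$ defines $\underline\T$. If $b(t)\le\beta_t\le\beta_{t-}$ for all $t$, then $\underline\T\subset\T^n$ by induction on the height.
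\end{proof}

\section{Height of the infection tree}\label{sec:height}

We first state what we need to know about $\beta$, then deal with $\lambda_c$ and with birth--death trees having two phases, and finally prove Theorem~\ref{thm:main}.

\subsection{The infection rate}

Set $t_n\coloneqq\log n/(\lambda-1)$. The next proposition is proved in Section~\ref{sec:rate}. It involves no conditioning on a major outbreak: if the epidemic ends early, its last assertion is empty.

\begin{proposition}\label{prop:rate}
For every $\e\in(0,1)$, the following assertions hold w.h.p.
\begin{enumerate}
\item $\beta_t\ge\lambda-\e$ for all $t\le(1-\e)t_n$.
\item $\beta_t\ge m_\lambda-\e$ for all $t\ge0$.
\item $\beta_t\le m_\lambda+\e$ for all $t$ such that $(1+\e)t_n\le t<\zeta$.
\end{enumerate}
\end{proposition}

\subsection{The critical value}

\begin{proposition}\label{prop:lc}
There exists $\lambda_c>1$ such that, for every $\lambda>1$, the difference $\mu_\lambda-z_\lambda$ has the same sign as $\lambda-\lambda_c$. In particular, $\lambda_c$ is the only solution of $m_\lambda=e^{-z_\lambda}$.
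\end{proposition}

\begin{proof}
We use $r\coloneqq\lambda-m_\lambda>0$ as a parameter. Equation \eqref{eq:m} reads $\lambda=m_\lambda e^r$, so that $m_\lambda=r/(e^r-1)$ and $\lambda=r/(1-e^{-r})$. In other words,
\[
e^{\mu_\lambda}=\int_0^1e^{ru}\dd u,\qquad \frac1\lambda=\int_0^1e^{-ru}\dd u .
\]
By the second formula, $\lambda\mapsto r$ is an increasing bijection from $(1,\infty)$ to $(0,\infty)$. Since $f_\lambda$ is decreasing and $\lambda e^{\mu_\lambda}=e^r$, the difference $\mu_\lambda-z_\lambda$ has the sign of
\[
-(\lambda-1)f_\lambda(\mu_\lambda)=1-e^r(1-\mu_\lambda)=e^r\varphi(r),
\qquad\text{where}\quad
\varphi(r)\coloneqq\log\int_0^1e^{ru}\dd u+e^{-r}-1 .
\]
The first term of $\varphi$ is convex by H\"older's inequality, so $\varphi$ is strictly convex. Moreover $\varphi(0)=0$, $\varphi'(0)=-1/2$ and $\varphi(r)\to\infty$ as $r\to\infty$. Hence $\varphi$ has a single positive zero, and it is negative before this zero and positive after it.
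\end{proof}

Set $z_*\coloneqq\min(\mu_\lambda,z_\lambda)$. If $\lambda\le\lambda_c$ then $z_*=\mu_\lambda$, and if $\lambda\ge\lambda_c$ then $z_*=z_\lambda$ and $f_\lambda(z_*)=0$. In both cases,
\begin{equation}\label{eq:kappa}
\kappa(\lambda)=\gamma e^{z_*}+\frac{f_\lambda(z_*)}{z_*}=\gamma e^{z_*}+\frac{f_\lambda(z_*)}{\mu_\lambda}.
\end{equation}

\subsection{Height of birth--death trees with two phases}

Fix $0<c<1<b$. For $T\ge0$, let $\U_T$ be the birth--death tree with rate $b$ on $[0,T)$ and rate $c$ on $[T,\infty)$.

\begin{proposition}\label{prop:two}
Let $z>0$ be such that $g\coloneqq be^z(1-z)-1$ is positive. Then
\[
\liminf_{T\to\infty}\P\bigl(\Height(\U_T)\ge aT\bigr)\ge1-\frac1b
\qquad\text{whenever}\qquad 0<a<be^z+\frac{g}{\log(1/c)} .
\]
\end{proposition}

\begin{proof}
Write $p(T,h)\coloneqq\P(\Height(\U_T)\ge h)$, and let $Z_t$ and $X_{t,\ell}$ be as in Lemma~\ref{lem:BD}, for the constant rate $b$. In $\U_{L+T}$, an individual alive at time $L$, together with the children it has after time $L$ and their descendants, forms a copy of $\U_T$. Given the past at time $L$, these copies are independent. Therefore, for all integers $\ell,h\ge0$,
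\begin{align}
p(L+T,\ell+h)&\ge1-\E\bigl[(1-p(T,h))^{X_{L,\ell}}\bigr],\label{eq:recX}\\
p(L+T,h)&\ge1-\E\bigl[(1-p(T,h))^{Z_L}\bigr].\label{eq:recZ}
\end{align}

\emph{Step 1: one period.} Choose $\rho\in(0,g)$ such that $a'\coloneqq be^z+\rho/\log(1/c)>a$. Take $L=\ell/(be^z)$. By Lemma~\ref{lem:BD}(iii) and Stirling's formula, as $\ell\to\infty$,
\[
\E[X_{L,\ell}]=e^{-L-z\ell}\,\frac{\ell^\ell}{\ell!}=e^{-L+(1-z)\ell+o(\ell)}=e^{gL+o(L)} .
\]
We now fix $\ell\ge1$, and hence $L$, so that $\E[X_{L,\ell}]>e^{\rho L}$. The function $\psi(q)\coloneqq1-\E[(1-q)^{X_{L,\ell}}]$ is nondecreasing on $[0,1]$, with $\psi(0)=0$ and $\psi'(0)=\E[X_{L,\ell}]$. So there is $\delta\in(0,1-c)$ such that $\psi(q)\ge e^{\rho L}q$ on $[0,\delta]$. By monotonicity,
\begin{equation}\label{eq:psi}
\psi(q)\ge\min(e^{\rho L}q,\delta)\qquad\text{for all }q\in[0,1].
\end{equation}

\emph{Step 2: iteration.} Lemma~\ref{lem:BD}(ii) gives $p(0,h)\ge(1-c)c^h$. By \eqref{eq:recX}, \eqref{eq:psi} and induction on $k\ge0$,
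\[
p(kL,k\ell+h)\ge\min\bigl(e^{\rho kL}(1-c)c^h,\ \delta\bigr).
\]
For $h=\lfloor\rho kL/\log(1/c)\rfloor$ we have $e^{\rho kL}c^h\ge1$ and $k\ell+h=\lfloor a'kL\rfloor$. Thus
\begin{equation}\label{eq:delta}
p(kL,\lfloor a'kL\rfloor)\ge\delta\qquad\text{for all }k\ge0 .
\end{equation}

\emph{Step 3: from $\delta$ to $1-1/b$.} Given $T$, let $k$ be the least integer with $\lfloor a'kL\rfloor\ge aT$. Then $kL=aT/a'+O(1)$, so $s\coloneqq T-kL$ tends to infinity with $T$. By \eqref{eq:recZ} and \eqref{eq:delta}, for $T$ large,
\[
\P\bigl(\Height(\U_T)\ge aT\bigr)\ge p(s+kL,\lfloor a'kL\rfloor)\ge1-\E\bigl[(1-\delta)^{Z_s}\bigr],
\]
and the right-hand side tends to $1-1/b$ by Lemma~\ref{lem:BD}(i).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $H_n\coloneqq\Height(\T^n)$ and $\kappa\coloneqq\kappa(\lambda)$, and fix $\eta\in(0,\kappa/2)$. We show that
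\begin{align}
\lim_{n\to\infty}\P\bigl(H_n\le(\kappa+\eta)\log n\bigr)&=1,\label{eq:upper}\\
\liminf_{n\to\infty}\P\bigl(H_n\ge(\kappa-\eta)\log n\bigr)&\ge1-1/\lambda,\label{eq:lower}\\
\liminf_{n\to\infty}\P\bigl(H_n\le\eta\log n\bigr)&\ge1/\lambda.\label{eq:minor}
\end{align}
This is enough. Indeed, the events $\{|H_n/\log n-\kappa|\le\eta\}$ and $\{H_n/\log n\le\eta\}$ are disjoint, so these three bounds force their probabilities to converge to $1-1/\lambda$ and $1/\lambda$.

\medskip
\emph{Upper bound.} Fix $z\in(0,z_*)$. Since $z<\mu_\lambda$, we have $(m_\lambda+\e)e^z\le1$ for all small $\e\in(0,1)$, and we fix such an $\e$. Set
\[
\cL_t\coloneqq\sum_{v\text{ infectious at time }t}e^{z|v|},
\qquad
\cM_t\coloneqq\cL_t\exp\Bigl(-\int_0^t(\beta_se^z-1)\dd s\Bigr).
\]
The current tree and its set of infectious vertices form a Markov chain with finitely many states. An infectious vertex $v$ adds $e^{z}e^{z|v|}$ to $\cL$ at rate $\beta_t$, and subtracts $e^{z|v|}$ at rate $1$. Hence $\cL_t$ has drift $(\beta_te^z-1)\cL_t$, and $\cM$ is a nonnegative martingale with $\cM_0=1$. By the maximal inequality, $\sup_t\cM_t\le\log n$ with probability at least $1-1/\log n$.

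The integrand $\beta_se^z-1$ is always at most $\beta_0e^z-1$, which is positive for large $n$. By Proposition~\ref{prop:rate}(iii), w.h.p.\ it is nonpositive for $(1+\e)t_n\le s<\zeta$. A highest vertex of $\T^n$ is infectious at some time $t<\zeta$, so w.h.p.
\[
e^{zH_n}\le\sup_{t<\zeta}\cL_t\le(\log n)\exp\bigl((\beta_0e^z-1)(1+\e)t_n\bigr).
\]
Taking logarithms and using \eqref{eq:f}, we get that w.h.p.
\[
\frac{H_n}{\log n}\le(1+\e)\frac{\lambda e^z-1}{(\lambda-1)z}+o(1)=(1+\e)\Bigl(\gamma e^z+\frac{f_\lambda(z)}{z}\Bigr)+o(1).
\]
By \eqref{eq:kappa}, the constant on the right is below $\kappa+\eta$ if $z$ is close to $z_*$ and $\e$ is small. This proves \eqref{eq:upper}.

\medskip
\emph{Lower bound.} Fix $z\in(0,z_*)$ again. For $\e>0$, set
\[
b\coloneqq\lambda-\e,\qquad c\coloneqq m_\lambda-\e,\qquad g\coloneqq be^z(1-z)-1,\qquad T\coloneqq(1-\e)t_n .
\]
As $\e\to0$, we have $g\to(\lambda-1)f_\lambda(z)$, which is positive since $z<z_\lambda$. So for small $\e$ we have $0<c<1<b$ and $g>0$. Lemma~\ref{lem:coupling} with $B=\lambda+\e$ and Proposition~\ref{prop:rate}(i)--(ii) give a coupling in which $\U_T\subset\T^n$ w.h.p. By Proposition~\ref{prop:two},
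\[
\liminf_{n\to\infty}\P(H_n\ge a\log n)\ge1-\frac1{\lambda-\e}
\qquad\text{whenever}\qquad
0<a<\frac{1-\e}{\lambda-1}\Bigl(be^z+\frac{g}{\log(1/c)}\Bigr).
\]
Letting $\e\to0$, we obtain $\liminf_n\P(H_n\ge a\log n)\ge1-1/\lambda$ whenever $0<a<\gamma e^z+f_\lambda(z)/\mu_\lambda$. By \eqref{eq:kappa}, this applies to $a=\kappa-\eta$ if $z$ is close to $z_*$. This proves \eqref{eq:lower}.

\medskip
\emph{Early extinction.} Let $B>\lambda$. For large $n$, Lemma~\ref{lem:coupling} embeds $\T^n$ in the birth--death tree with rate $B$. The law of this tree does not depend on $n$, and it is finite with probability $1/B$. Hence the left-hand side of \eqref{eq:minor} is at least $1/B$, and we let $B\downarrow\lambda$.
\end{proof}

\section{The infection rate via a time change}\label{sec:rate}

It remains to prove Proposition~\ref{prop:rate}, which concerns only the law of the process $(S_t,I_t)_{t\ge0}$. We use the time change of \cite{Wat80,Sel83}, under which infections and removals become independent.

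\subsection{The time change}

Take $n$ independent exponential variables of rate $\lambda_n$, and let $\tS(u)$ be the number of them that exceed $u$. Let $\tR$ be an independent Poisson process of rate $1$. Set
\[
\tI(u)\coloneqq n+1-\tS(u)-\tR(u),\qquad
\alpha\coloneqq\inf\{u:\tI(u)=0\},\qquad
\theta(u)\coloneqq\int_0^u\frac{\mathrm dv}{\tI(v)\vee1}.
\]
The Markov chain $(\tS,\tI)$ starts from $(n,1)$. It jumps from $(s,i)$ to $(s-1,i+1)$ at rate $\lambda_ns$, and to $(s,i-1)$ at rate $1$. For $i\ge1$, the chain $(S,I)$ makes the same jumps with both rates multiplied by $i$. The clock $\theta$, an increasing bijection of $\R_+$, divides the holding time at $(s,i)$ by $i$. We may therefore assume that
\begin{equation}\label{eq:timechange}
(S_{\theta(u)},I_{\theta(u)})=\bigl(\tS(u\wedge\alpha),\tI(u\wedge\alpha)\bigr)\quad\text{for all }u\ge0,
\qquad \zeta=\theta(\alpha).
\end{equation}

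The variables $\tS(u)$ and $\tR(u)$ are binomial and Poisson. By Chebyshev's inequality, for each fixed $x>0$,
\begin{equation}\label{eq:LLN}
\lambda_n\tS(nx)\xrightarrow[n\to\infty]{(\P)}\lambda e^{-\lambda x},
\qquad
\frac{\tI(nx)}n\xrightarrow[n\to\infty]{(\P)}y(x)\coloneqq1-e^{-\lambda x}-x .
\end{equation}
Set $x_\lambda\coloneqq1-m_\lambda/\lambda$. By \eqref{eq:m} we have $\lambda e^{-\lambda x_\lambda}=m_\lambda$, and so $y(x_\lambda)=0$. As $y$ is strictly concave and $y(0)=0$, it is positive on $(0,x_\lambda)$ and negative on $(x_\lambda,\infty)$.

\begin{lemma}\label{lem:clock}
For every $x\in(0,x_\lambda)$, we have $\theta(nx)/t_n\to1$ in probability.
\end{lemma}

\begin{proof}
We replace $\tI$ first by its mean and then by the tangent of its mean at $0$, namely
\[
j(u)\coloneqq\E[\tI(u)]=1+n(1-e^{-\lambda_nu})-u,\qquad j_0(u)\coloneqq1+(\beta_0-1)u .
\]
Below, $n$ is large, $0\le u\le nx$, and $C$ denotes constants that depend on neither $n$ nor $u$. The function $j$ is concave, with $j(0)=1$ and $j(nx)\sim ny(x)$. Hence
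\begin{equation}\label{eq:j}
j_0(u)\ge j(u)\ge1+\frac{y(x)}{2x}\,u .
\end{equation}

Let $\Delta(u)\coloneqq|\tI(u)-j(u)|$. A binomial or Poisson variable of mean $\nu$ has fourth central moment at most $\nu+3\nu^2$. Since $n-\tS(u)$ and $\tR(u)$ have means at most $Cu$, we get $\E[\Delta(u)^4]\le C(1+u)^2$, and so $\E[\Delta(u)]\le C(1+u)^{1/2}$. Next,
\[
\biggl|\frac1{\tI(u)\vee1}-\frac1{j(u)}\biggr|\le\frac{2\Delta(u)}{j(u)^2}+\Bigl(\frac{2\Delta(u)}{j(u)}\Bigr)^4 .
\]
Indeed, the first term on the right is an upper bound when $\tI(u)\ge j(u)/2$. Otherwise the second term exceeds $1$, while the left-hand side is at most $1$. By \eqref{eq:j}, the right-hand side has expectation at most $C(1+u)^{-3/2}$, which is integrable on $\R_+$.

Finally, $0\le j_0(u)-j(u)\le n\lambda_n^2u^2/2\le Cu^2/n$, so \eqref{eq:j} gives $|1/j(u)-1/j_0(u)|\le C/n$. Integrating these two estimates over $[0,nx]$, we obtain
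\[
\E\biggl|\theta(nx)-\int_0^{nx}\frac{\mathrm du}{j_0(u)}\biggr|\le C .
\]
The integral equals $\log\bigl(1+(\beta_0-1)nx\bigr)/(\beta_0-1)$, which is asymptotic to $t_n$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:rate}}

\begin{proof}[Proof of Proposition~\ref{prop:rate}]
Recall that $\beta$ and $\tS$ are nonincreasing. We apply \eqref{eq:timechange} and \eqref{eq:LLN} with three values of $x$.

For (i), take $x\in(0,x_\lambda)$ such that $\lambda e^{-\lambda x}>\lambda-\e$. By Lemma~\ref{lem:clock}, w.h.p.\ $\theta(nx)>(1-\e)t_n$. Moreover $\beta_{\theta(nx)}\ge\lambda_n\tS(nx)$, which exceeds $\lambda-\e$ w.h.p.

For (ii), take $x>x_\lambda$ such that $\lambda e^{-\lambda x}>m_\lambda-\e$. Since $y(x)<0$, w.h.p.\ $\tI(nx)<0$, and then $\alpha<nx$. In this case every $\beta_t$ is at least $\lambda_n\tS(\alpha)\ge\lambda_n\tS(nx)$, which exceeds $m_\lambda-\e$ w.h.p.

For (iii), take $x\in(0,x_\lambda)$ such that $\lambda e^{-\lambda x}<m_\lambda+\e$. W.h.p.\ we have both $\theta(nx)<(1+\e)t_n$ and $\lambda_n\tS(nx)<m_\lambda+\e$. On this event, let $t$ satisfy $(1+\e)t_n\le t<\zeta$. Then $\theta(nx)<t<\theta(\alpha)$, so $nx<\alpha$ and $\beta_t\le\beta_{\theta(nx)}=\lambda_n\tS(nx)<m_\lambda+\e$.
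\end{proof}

\end{document}
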